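# A short proof of the good $l$-filtration theorem for quantum $GL_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parker determined a good $l$-filtration of every induced module for quantum $GL_3$, together with the diagram of extensions between its factors. We give a short proof that is uniform in $l\ge 2$ and in the characteristic. It uses no translation functors, no tilting modules and no computation of Ext groups. We also correct the modulus of the congruences in the statement.

## 1. The theorem

Let $k$ be algebraically closed of characteristic $p\ge0$. Let $G$ be the Dipper–Donkin quantum $GL_3$ [DD] at a primitive $l$th root of unity, $l\ge2$, or let $G=GL_3(k)$ with $l=p>0$. Let $F:G\to\bar G=GL_3(k)$ be the Frobenius morphism, $G_1$ its kernel, $B$ the negative Borel subgroup and $T$ the diagonal torus. Bars refer to $\bar G$.

As in [P2], we write a weight $(\lambda_1,\lambda_2,\lambda_3)\in X=\mathbb Z^3$ as $(\lambda_1-\lambda_2,\lambda_2-\lambda_3)$. We suppress powers of the determinant, which are fixed by the degree. The positive roots are $\alpha=(2,-1)$, $\beta=(-1,2)$ and $\rho=(1,1)$. The natural $\bar G$-module $V$ has weights $\varepsilon_1=(1,0)$, $\varepsilon_2=(-1,1)$, $\varepsilon_3=(0,-1)$.

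Put $\nabla(\lambda)=\operatorname{Ind}_B^G\lambda$ and $Z(\lambda)=\operatorname{Ind}_B^{G_1B}\lambda$. The module $\nabla(\lambda)$ has simple socle $L(\lambda)$ if $\lambda$ is dominant, and is zero otherwise. A *good $l$-filtration* has factors $L(\mu)\otimes\bar\nabla(\nu)^F$ with $\mu$ restricted, that is, with both coordinates in $[0,l-1]$.

### Diagrams

Let $P$ be a finite poset labelled by modules $Q_i$. We say that $M$ *has diagram $P$* if there are submodules $M_I$, indexed by the lower sets $I\subseteq P$, such that:

- $M_\emptyset=0$, $M_P=M$, $M_{I\cup J}=M_I+M_J$ and $M_{I\cap J}=M_I\cap M_J$;
- $M_J/M_I\cong Q_i$ when $J=I\sqcup\{i\}$;
- $M_J/M_I$ is a non-split extension when $J=I\sqcup\{i,j\}$ and $j$ covers $i$.

Up to canonical isomorphism, $M_J/M_I$ depends only on $J\setminus I$. Every linear extension of $P$ gives a filtration of $M$ with factors $Q_i$.

### The factors

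For $u,v\ge0$ with $u+v\le l$, put
$$A(u,v)=L(u-1,v-1),\qquad C(u,v)=L(l-v-1,l-u-1),$$
except that $A(u,v)=0$ if $uv=0$, and $C(u,v)=0$ if $u+v=l$. The coordinate sum of the highest weight is at most $l-2$ for a nonzero $A$ and at least $l-1$ for a nonzero $C$. So the two types are distinct.

Every weight $\lambda$ has exactly one of the following forms, where $z=l-x-y$:
$$(+)\quad \lambda+\rho=l(a,b)+(x,y),\qquad 0\le x,y<l,\quad z\ge0;$$
$$(-)\quad \lambda+\rho=l(a,b)-(x,y),\qquad x,y,z>0.$$

Define $K_i$ and $d_i$ by this table.

| $i$ | $K_i$ | $d_i$ |
|---|---|---|
| 1 | $A(x,y)$ | $(0,0)$ |
| 2 | $C(y,z)$ | $(0,-1)$ |
| 3 | $A(z,x)$ | $(0,-2)$ |
| 4 | $C(z,x)$ | $(-1,0)$ |
| 5 | $A(y,z)$ | $(-2,0)$ |
| 6 | $A(y,z)$ | $(0,-1)$ |
| 7 | $A(x,y)$ | $(-1,-1)$ |
| 8 | $A(z,x)$ | $(-1,0)$ |
| 9 | $C(x,y)$ | $(-1,-1)$ |

Order $\{1,\dots,9\}$ by the covering relations
$$1<2,4;\qquad 2<3,6,7;\qquad 4<5,7,8;\qquad 3<8;\qquad 5<6;\qquad 6,7,8<9.$$

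In case $(+)$, let $P_\lambda$ be the subposet where $K_i\neq0$, and put $L_i=K_i$ and $\nu_i=(a,b)+d_i$. In case $(-)$, let $P_\lambda$ be the opposite poset, and put $L_i=K_i^*$ and $\nu_i=(a-2,b-2)-d_i$.

**Theorem.**

**(A)** *For every weight $\lambda$, the $G_1B$-module $Z(\lambda)$ is multiplicity free, with composition factors $L_i\otimes l\nu_i$ for $i\in P_\lambda$. Its submodules correspond to the lower sets of $P_\lambda$.*

**(B)** *For dominant $\lambda$, the module $\nabla(\lambda)$ has a good $l$-filtration. More precisely, it has the diagram with labels $Q_i=L_i\otimes\bar\nabla(\nu_i)^F$ obtained from $P_\lambda$ as follows.*

1. *If $a\ne0$ in $k$, make $5$ and $6$ incomparable. If $b\neq0$ in $k$, make $3$ and $8$ incomparable. Keep all other order relations.*
2. *Delete the vertices with $Q_i=0$. Also delete $6$ if the integer $a$ is $0$, and $8$ if the integer $b$ is $0$.*

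Thus rule 1 turns the chain on $4,5,6,9$, or on $2,3,8,9$, into a diamond.

### Comparison with Parker's statement

Part (B) is the main theorem [P2, Theorem 8.1], and part (A) is [P2, Theorem 7.3]. Write $(a',b')$ for Parker's $(a,b)$. Her eight cases are as follows. All but the last have sign $(+)$.

| Case | Parameters | $(a,b)$ | Vertices |
|---|---|---|---|
| (i) | $x=y=0$ | $(a'+1,b'+1)$ | 9 |
| (ii) | $x=0<y$ | $(a'+1,b')$ | 4, 5, 6, 9 |
| (iii) | $y=0<x$ | $(a',b'+1)$ | 2, 3, 8, 9 |
| (iv) | $z=0$ | $(a',b')$ | 1, 2, 4, 7 |
| (v) | $xyz\ne0$, $b=0$ | $(a',0)$ | 1, 4, 5 |
| (vi) | $xyz\ne0$, $a=0$ | $(0,b')$ | 1, 2, 3 |
| (vii) | $xyz\ne0$, $ab\ne0$ | $(a',b')$ | her $\mu_i$ is our $i$ |
| (viii) | sign $(-)$ | $(a'+1,b'+1)$ | her $\mu_1,\dots,\mu_9$ are 3, 2, 1, 9, 6, 5, 8, 7, 4 |

**A correction.** The arXiv version of [P2] prints the congruences of rule 1 modulo $l$. They must be taken modulo $p$, which makes no difference in the classical case. For example, take case (ii) with $a'=b'=1$. The proof of Lemma 5 shows that the two middle factors form $A(y,z)\otimes(V\otimes V)^F$. This splits exactly when $p\ne2$, whatever $l$ is.

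### Earlier work and what is new

For $SL_3$, Jantzen [J1, 3.13] proved that the filtration exists. The idea of inducing a composition series of $Z(\lambda)$ is his. Submodule structures were studied by Kühne-Hausmann [K] and Irving [I], and by Xi [X] for quantized enveloping algebras. Parker found the diagrams for $SL_3$ in [P1, Theorem 4.12], and for the quantum group in [P2].

Andersen [A] later gave a short proof of existence in the classical case, and [BNPS] gives general criteria for existence. Those arguments do not determine the extensions. Liu [L] extended the classical filtration to higher cohomology, working from the submodule graph of $Z(\lambda)$. Chang, Hou and Zhang [CHZ] obtain composition series of baby Verma modules from Gelfand–Tsetlin bases, over $\mathbb C$ and for odd $l$.

The only proof of the full statement that I know is that of [P2]. It first finds the factors by translation functors. It then lifts the $G_1$-injectives to tilting modules, and computes $\operatorname{Ext}^1$ between simple modules for $G$, $G_1$ and $G_1B$, following Yehia [Y]. The cases $l=2,3$ need separate arguments. For the passage from $Z(\lambda)$ to $\nabla(\lambda)$ it refers to [P1], which uses further Ext computations.

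What is new here is the proof.

- One six-term identity gives the composition factors, including those for weights on walls.
- Two rank-one maps and one observation about evaluation maps (Lemma 1) give all submodules of $Z(\lambda)$.
- The same observation shows that the extensions stay non-split after induction. The only exceptions are decided by differentiating $X^n$.

We use no result of [P1] or [P2], and we derive the restricted simple characters as well. The Ext tables and the results on homomorphisms in [P2] are neither needed nor reproved.

## 2. Standard facts

We use the following general theory. For algebraic groups see [J2, II.2–II.6, II.9]. For quantum $GL_n$ see [D1], [D2, Chapter 3] and [C1], and see [C2] for linkage. Frobenius twists have central coefficient functions, so they commute with all modules under $\otimes$.

**(F1)** For restricted $\mu$, the module $L(\mu)$ is simple over $G_1$, and $L(\mu)\otimes V^F$ is simple over $G$. The simple $G_1B$-modules are $\hat L(\mu+l\nu)=L(\mu)\otimes l\nu$. Two of them are isomorphic over $G_1$ exactly when their highest weights agree modulo $l\mathbb Z^3$.

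**(F2)** $Z(\lambda)$ has socle $\hat L(\lambda)$ and restricts to $\operatorname{Ind}_{B_1T}^{G_1T}\lambda$. Moreover
$$Z(\lambda+l\nu)\cong Z(\lambda)\otimes l\nu,\qquad Z(\lambda)^*\cong Z(2(l-1)\rho-\lambda),\qquad \operatorname{ch}Z(\lambda)=e^\lambda\prod_{\delta>0}\frac{1-e^{-l\delta}}{1-e^{-\delta}}.$$
In particular, its head is simple and contains the lowest weight $\lambda-2(l-1)\rho$.

**(F3)** Write $\operatorname{Ind}=\operatorname{Ind}_{G_1B}^G$, with evaluation map $\operatorname{ev}:\operatorname{Ind}M\to M$. Then $\operatorname{Ind}Z(\lambda)=\nabla(\lambda)$. For a $G$-module $N$,
$$R^i\operatorname{Ind}(N\otimes l\nu)\cong N\otimes(R^i\operatorname{Ind}_{\bar B}^{\bar G}\nu)^F.$$
This vanishes for $i>0$ if $\nu$ is dominant, and for all $i$ if a coordinate of $\nu$ is $-1$.

**(F4)** For dominant $\mu$, $\operatorname{ch}\nabla(\mu)$ is the Weyl character $\chi(\mu)$. If $L(\eta)$ is a composition factor of $\nabla(\mu)$, then $\eta\le\mu$, and the triples $\eta+\rho$ and $\mu+\rho$ have the same multiset of residues modulo $l$.

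**(F5)** (Rank one.) Let $\delta$ be a simple root. For its Levi subgroup, a Weyl character of dimension $d\le l$ is simple. If $l<d<2l$, it has two simple constituents, and the lower one is the Weyl character of dimension $2l-d$.

Let $H$ be the intersection of $G_1T$ with the minimal parabolic subgroup of $\delta$. Then $\operatorname{Ind}_{B_1T}^H\mu$ has weights $\mu-i\delta$ for $0\le i<l$, each once. Its socle is the simple $H$-module $S(\mu)$ of highest weight $\mu$. This has the first $c$ of those weights, where $1\le c\le l$ and $c\equiv\langle\mu+\rho,\delta^\vee\rangle \pmod l$.

We also use the following form of Frobenius reciprocity. If $\mu$ is a maximal weight of a $G_1B$-module $M$, there is a map $M\to Z(\mu)$ that is nonzero on $M_\mu$.

## 3. Two lemmas

**Lemma 1.** *Let $M$ be a finite-dimensional $G_1B$-module with simple head $L\otimes l\eta$, where $L$ is restricted. Suppose some composition factor of $M$ is not $G_1$-isomorphic to $L$.*

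*(a) If $\eta$ is dominant, then $\operatorname{Ind}M\to\operatorname{Ind}(L\otimes l\eta)$ has no $G$-linear section.*

*(b) If $M$ has length two and socle $L'\otimes l\nu$ with $L'$ restricted, then $\nu-\eta$ is dominant.*

*Proof.* (a) A section followed by evaluation gives a $G_1B$-map $L\otimes\bar\nabla(\eta)^F\to M$. Its composite with the projection to the head is the evaluation map of the head, which is nonzero. So the map is onto. But its source is a direct sum of copies of $L$ over $G_1$, a contradiction.

(b) If not, tensor $M$ with a character $l\xi$ so that $\eta$ becomes dominant and $\nu$ has a coordinate $-1$. By (F3), the map in (a) is then an isomorphism, a contradiction. ∎

Part (b) is a weak form of [J2, II.9.21]. The maps in the next lemma are the familiar rank-one intertwiners; compare [AJS].

**Lemma 2.** *Let $\delta$ be a simple root, and suppose $\langle\mu+\rho,\delta^\vee\rangle\equiv c \pmod l$ with $0<c<l$. There is a $G_1B$-map $Z(\mu)\to Z(\mu-c\delta)$ whose kernel $Y_\delta$ has character*
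$$\operatorname{ch}Y_\delta=\frac{1-e^{-c\delta}}{1-e^{-l\delta}}\operatorname{ch}Z(\mu).$$

*Proof.* The weights $\mu-i\delta$ with $0\le i\le c$ occur once in $Z(\mu)$. Those with $i<c$ occur in $\hat L(\mu)$ by (F5). The last does not, by the Weyl group symmetry of restricted simple characters. So $\mu-c\delta$ is a maximal weight of $Z(\mu)/\hat L(\mu)$, which gives a nonzero map $Z(\mu)\to Z(\mu-c\delta)$. By reciprocity, every $G_1T$-map between these modules is a multiple of this one. We may therefore compute the kernel over $G_1T$.

After forgetting the weight grading, $\mathcal I=\operatorname{Ind}_H^{G_1T}$ is coinduction from $k[H\cap G_1]^*$ to $k[G_1]^*$. It is exact and faithful, because a finite-dimensional Hopf algebra is free over each Hopf subalgebra [NZ]. By (F5), the quotient of $\operatorname{Ind}_{B_1T}^H\mu$ by $S(\mu)$ is $S(\mu-c\delta)$. So we have a nonzero map
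$$Z(\mu)\twoheadrightarrow\mathcal IS(\mu-c\delta)\hookrightarrow Z(\mu-c\delta)$$
with kernel $\mathcal IS(\mu)$. Put $g(\mu)=\operatorname{ch}\mathcal IS(\mu)$. Applying this to $\mu$ and to $\mu-c\delta$ gives
$$g(\mu)+g(\mu-c\delta)=\operatorname{ch}Z(\mu),\qquad g(\mu-c\delta)+e^{-l\delta}g(\mu)=e^{-c\delta}\operatorname{ch}Z(\mu).$$
Subtract the second equation from the first. ∎

## 4. The composition factors of $Z(\lambda)$

By the twisting and duality in (F2), it suffices to prove (A) in case $(+)$ with $a=b=0$. So in this section and the next, $\lambda=(x-1,y-1)$.

Define virtual characters
$$\chi_A(u,v)=\chi(u-1,v-1),\qquad \chi_C(u,v)=\chi(l-v-1,l-u-1)-\chi_A(u,v).$$
They vanish in the cases where we set $A(u,v)$ or $C(u,v)$ to zero. Let $\kappa_i$ be $e^{ld_i}$ times the virtual character corresponding to $K_i$.

**Lemma 3.** *We have $\sum_{i=1}^9\kappa_i=\operatorname{ch}Z(\lambda)$. If $xyz\ne0$, then also $\kappa_1+\kappa_2+\kappa_3=\operatorname{ch}Y_\alpha$ and $\kappa_1+\kappa_4+\kappa_5=\operatorname{ch}Y_\beta$.*

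*Proof.* Put $s=e^{l(-1,0)}$ and $t=e^{l(0,-1)}$. As $w$ runs through the Weyl group, the triple $(U_1,U_2,U_3)$ with $U_i=e^{lw\varepsilon_i}$ runs through the permutations of $(1/s,\,s/t,\,t)$. For a Laurent polynomial $f$ in the $U_i$ with coefficients in $\mathbb Z[s,t]$, put
$$[f]=\frac{\sum_w\operatorname{sgn}(w)\,e^{w(\lambda+\rho)}f(U_1,U_2,U_3)}{e^\rho\prod_{\delta>0}(1-e^{-\delta})}.$$

Write $\lambda+\rho=(n_1,n_2,n_3)$. The weights $(y,z)$ and $(z,x)$ are represented by $(n_2,n_3,n_1-l)$ and $(n_3+l,n_1,n_2)$. The weights $(l-y,l-x)$, $(l-z,l-y)$ and $(l-x,l-z)$ are represented by $(n_3+l,n_2,n_1-l)$, $(n_1,n_3,n_2-l)$ and $(n_2+l,n_1,n_3)$. So Weyl's formula gives
$$\chi_A(x,y)=[1],\qquad \chi_A(y,z)=[1/U_1],\qquad \chi_A(z,x)=[U_3],$$
$$\chi_C(x,y)=-[1+U_3/U_1],\qquad \chi_C(y,z)=-[1/U_1+1/U_2],\qquad \chi_C(z,x)=-[U_2+U_3].$$
Hence $\sum\kappa_i=[\Phi]$, where
$$\Phi=1-t/U_2+t^2U_3-sU_2+s^2/U_1-stU_3/U_1.$$
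Here are its six values, term by term.

| $(U_1,U_2,U_3)$ | $\Phi$ |
|---|---|
| $(1/s,\ s/t,\ t)$ | $1-t^2/s+t^3-s^2/t+s^3-s^2t^2$ |
| $(t,\ s/t,\ 1/s)$ | $1-t^2/s+t^2/s-s^2/t+s^2/t-1=0$ |
| $(1/s,\ t,\ s/t)$ | $1-1+st-st+s^3-s^3=0$ |
| $(s/t,\ t,\ 1/s)$ | $1-1+t^2/s-st+st-t^2/s=0$ |
| $(s/t,\ 1/s,\ t)$ | $1-st+t^3-1+st-t^3=0$ |
| $(t,\ 1/s,\ s/t)$ | $1-st+st-1+s^2/t-s^2/t=0$ |

The first value is $(1-s^2/t)(1-t^2/s)(1-st)=\prod_{\delta>0}(1-e^{-l\delta})$. This proves the first identity.

Since $U_1U_2U_3=1$, we have $\kappa_1+\kappa_2+\kappa_3=[(1-t/U_1)(1-t/U_2)]$. This product vanishes unless $w\in\{1,s_\alpha\}$, and then it equals $(1-e^{-l\beta})(1-e^{-l\rho})$. This gives the character in Lemma 2 with $c=x$. The identity for $Y_\beta$ follows in the same way from $(1-sU_2)(1-sU_3)$. ∎

**Lemma 4.** *$\operatorname{ch}A(u,v)=\chi_A(u,v)$ and $\operatorname{ch}C(u,v)=\chi_C(u,v)$.*

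*Proof.* Let $\mu$ be restricted, with $\mu+\rho=(n_1,n_2,n_3)$, and let $L(\eta)$ occur in $\nabla(\mu)$ with $\eta\ne\mu$. By (F4), the entries of $\eta+\rho$ are distinct, lie in $[n_3,n_1]$, and have the same sum and residues as the $n_i$.

Every integer in $[n_3,n_1]$ congruent to $n_2$ is one of the $n_i$, so it must also be an entry of $\eta+\rho$. Two common entries would force $\eta=\mu$. Thus $n_1-n_2<l$ and $n_2-n_3<l$. The only remaining possibility is $n_1-n_3>l$ and $\eta+\rho=(n_3+l,n_2,n_1-l)$.

This proves the lemma except for $C(x,y)$ with $x,y,z>0$. There it shows that, for $\mu=(l-y-1,l-x-1)$,
$$\chi(\mu)=\operatorname{ch}C(x,y)+m(x,y)\operatorname{ch}A(x,y)$$
for some integer $m(x,y)\ge0$. We must show that $m(x,y)=1$.

Consider the weight spaces of $\nabla(\mu)$ in $\mu-z\beta+\mathbb Z\alpha$. They form a module for the Levi subgroup of $\alpha$. By the branching rule from $GL_3$ to $GL_2$, its character is the sum of the rank-one Weyl characters of dimensions $x,x+2,\dots,x+2z$. Since $x+2z<2l-x$, (F5) shows that the first of these occurs just once as a simple constituent. Each copy of $A(x,y)=L(\mu-z\rho)$ contributes it. So $m(x,y)\le1$.

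By Lemma 3, the multiplicity of $A(y,z)\otimes l(0,-1)$ in $Y_\alpha$ is $m(y,z)-1$. So $m(y,z)\ge1$. As the positive triple $(x,y,z)$ with sum $l$ was arbitrary, $m=1$ always. ∎

Simple characters are linearly independent. So $Z(\lambda)$ has the composition factors stated in (A), and these are pairwise distinct. If $xyz\ne0$, then $Y_\alpha$ has the factors $1,2,3$ and $Y_\beta$ has the factors $1,4,5$.

## 5. The submodules of $Z(\lambda)$

In a multiplicity-free module, write $i\le j$ if every submodule having the factor $j$ also has the factor $i$. Submodules then correspond to lower sets. A convex subset gives a subquotient, which we write as $Z_{ij}$, $Z_{hij}$, and so on. If $j$ covers $i$, then $Z_{ij}$ is non-split. We must identify this order with $P_\lambda$.

The least element is the factor of highest weight $\lambda$. The greatest is the factor of lowest weight $\lambda-2(l-1)\rho$, which is $9$ if $z>0$ and $7$ if $z=0$.

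All factors have the same degree. So by (F1), factors $i$ and $j$ can be $G_1$-isomorphic only if $K_i=K_j$ and $d_i-d_j$ is in the root lattice. The latter means that its two coordinates agree modulo $3$. Lemma 1(b) now gives:

$(*)$ $6$ does not cover $4$, $8$ does not cover $2$, and neither of $2,4$ covers the other.

Indeed, in each case the difference of the $d_i$ is $\pm(1,-1)$, which is neither dominant nor in the root lattice.

**Weights on walls.** If $x=y=0$, there is one factor. If $x=0<y$, the factors are $4,5,6,9$, with $4$ least and $9$ greatest. Then $(*)$ forces $4<5<6<9$. The case $y=0<x$ is symmetric. If $z=0$, the factors are $1,2,4,7$, with $1$ least and $7$ greatest. Then $(*)$ makes $2$ and $4$ incomparable.

**Regular weights.** Let $xyz\ne0$. The quotient $Z(\lambda)/Y_\alpha$ embeds in $Z(\lambda-x\alpha)$, whose socle is factor $4$. Hence the elements $\ge4$ are exactly $4,5,6,7,8,9$. Likewise the elements $\ge2$ are exactly $2,3,6,7,8,9$. In particular only $2$ and $4$ cover $1$, so:

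$(**)$ For every weight $\mu$ of form $(+)$ with $xyz\neq0$, the second socle layer of $Z(\mu)$ has only factors of type $C$.

It remains to find the order on the convex set $\{3,5,6,7,8\}$, whose factors all have type $A$. Suppose that $j$ covers $i$ in this set, and that the two factors are not $G_1$-isomorphic. By Lemma 1(b), $d_i-d_j$ is dominant, and by the table it is nonzero.

The highest weights of $K_i$ and $K_j$ have coordinate sums in $[0,l-3]$. So the highest weight $\mu_i$ of factor $i$ has a larger coordinate sum than every weight of factor $j$. It is therefore maximal in $Z_{ij}$. The resulting map $Z_{ij}\to Z(\mu_i)$ is nonzero on the socle, hence injective. This contradicts $(**)$.

So covers within this set join $G_1$-isomorphic factors. By the root lattice condition, they can occur only within $\{5,6\}$ and within $\{3,8\}$. By $(*)$, some element lies strictly between $4$ and $6$, and it can only be $5$. Thus $5<6$. Likewise $3<8$. This proves (A). ∎

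## 6. Induction to $G$

Let $\lambda$ be dominant.

### Step 1: the filtration

By the table, all coordinates of all $\nu_i$ with $i\in P_\lambda$ are at least $-1$, except in case $(+)$ with $xyz\ne0$ and $ab=0$.

In that exceptional case, suppose $a=0$. Then $\lambda-x\alpha$ is not dominant, so $\operatorname{Ind}Z(\lambda-x\alpha)=0$. Left exactness gives $\nabla(\lambda)=\operatorname{Ind}Y_\alpha$. Similarly $\nabla(\lambda)=\operatorname{Ind}Y_\beta$ if $b=0$. We replace $Z(\lambda)$ by $Y_\alpha$, by $Y_\beta$, or by $Y_\alpha\cap Y_\beta$ if $a=b=0$. The poset becomes $1<2<3$, or $1<4<5$, or $\{1\}$. The vertices lost are all deleted by rule 2, and the remaining $\nu_i$ have coordinates at least $-1$.

In every case, $R^1\operatorname{Ind}$ now vanishes on all subquotients, by (F3). So $\operatorname{Ind}$ is exact on them. Inducing the submodules gives submodules $M_I\subseteq\nabla(\lambda)$ that satisfy the first two conditions for a diagram, with some labels possibly zero. In particular, $\nabla(\lambda)$ has a good $l$-filtration with the stated factors.

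Every cover other than $\{5,6\}$ and $\{3,8\}$ joins type $A$ to type $C$. By Lemma 1(a), it induces a non-split extension whenever its upper label is nonzero.

### Step 2: the two remaining covers

We treat $\{5,6\}$. For $\{3,8\}$, exchange the two coordinates and replace $V$ by $V^*$.

Write the chain on $4,5,6,9$ in increasing order as $h<i<j<r$. Put $L=L_i=L_j$ and $\nu=\nu_r$. For either sign, the table gives
$$\nu_j=\nu+\varepsilon_1,\qquad \nu_i=\nu+\varepsilon_2,\qquad \nu_h=\nu+(0,1),\qquad \langle\nu_j,\alpha^\vee\rangle=a\ge1.$$
If $\nu$ is not dominant, then $Q_j=Q_r=0$. If it is dominant, then $Q_h$, $Q_j$ and $Q_r$ are nonzero, and $Q_i=0$ only when $a=1$.

**Lemma 5.** *Suppose $\nu$ is dominant.*

*(a) $\operatorname{Hom}_G(\operatorname{Ind}Z_{ijr},Q_i)=0$.*

*(b) The sequence $0\to Q_i\to\operatorname{Ind}Z_{ij}\to Q_j\to0$ splits if and only if $a\ne0$ in $k$.*

*Proof.* Put $N=\operatorname{Ind}(Z_{ijr}\otimes(-l\nu))$. By (F3) there is an exact sequence
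$$0\to L\otimes V^F\to N\to L_r\to0.$$
Both ends are simple, and the sequence is non-split by Lemma 1(a). So $N$ has simple head $L_r$. The evaluation map $N\to Z_{ijr}\otimes(-l\nu)$ is onto, because it is nonzero on the head of the target. Comparing composition factors gives an exact sequence
$$0\to L\otimes l(\nu+\varepsilon_3)\to N\otimes l\nu\to Z_{ijr}\to0.\tag{1}$$

(a) The coordinates of $\nu+\varepsilon_3$ are at least $-1$. Inducing (1) therefore shows that $\operatorname{Ind}Z_{ijr}$ is a quotient of $N\otimes\bar\nabla(\nu)^F$. Now
$$\operatorname{Hom}_G\big(N\otimes\bar\nabla(\nu)^F,\,Q_i\big)=\operatorname{Hom}_G\big(N,\ L\otimes(\bar\nabla(\nu_i)\otimes\bar\nabla(\nu)^*)^F\big)=0.$$
This holds because the last target is a sum of copies of $L$ over $G_1$, while every nonzero quotient of $N$ involves $L_r$.

(b) By (1), $Z_{ij}\cong L\otimes E^F$, where $E=(V/V_{\varepsilon_3})\otimes\nu$. This is the non-split $\bar B$-module with weights $\nu_j$ and $\nu_j-\alpha$. (It also plays a central role in [D3] and [L].)

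By reciprocity and $\operatorname{End}_{G_1}L=k$, a splitting exists if and only if there is a $\bar B$-map $\bar\nabla(\nu_j)\to E$ that is nonzero in weight $\nu_j$. Such a map is onto, and it factors through the two-dimensional quotient of $\bar\nabla(\nu_j)$ with weights $\nu_j$ and $\nu_j-\alpha$. So it exists if and only if that quotient is non-split.

The top $\alpha$-string of $\bar\nabla(\nu_j)$ is the $SL_2$-module of forms of degree $a$ in two variables $X,Y$ [J2, II.5.21]. The negative root subgroup acts on its highest weight vector by
$$X^a\mapsto(X+\tau Y)^a=X^a+a\tau X^{a-1}Y+\cdots.$$
So the quotient is non-split exactly when $a\ne0$ in $k$. ∎

### Step 3: applying rule 1

If $a=0$ in $k$, Lemma 5(b) shows that the cover $i<j$ is non-split whenever $Q_j\ne0$, and we change nothing.

Suppose $a\ne0$ in $k$. For each vertex $e$, let $M(e)$ be the submodule attached to the lower set generated by $e$. Put $I_0=\{e:e<j,\ e\ne i\}$. Then
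$$M(j)/M_{I_0}=\operatorname{Ind}Z_{ij}=Q_i\oplus Q_j.$$
Replace $M(j)$ by the preimage of the second summand, and remove the relation $i<j$. The sum $M(i)+M(j)$ is unchanged. The pairs $\{5,6\}$ and $\{3,8\}$ are mutually incomparable, so we can do this for each pair independently.

For a lower set $I$ of the new order, put $M_I=\sum_{e\in I}M(e)$. This agrees with the old definition on the old lower sets. Adding one vertex $e$ to a lower set adds a quotient of $Q_e$. Since $\dim\nabla(\lambda)=\sum_e\dim Q_e$, it adds exactly $Q_e$. The formula for sums is clear, and the formula for intersections follows by dimension.

The extensions along the surviving old covers are unchanged. There are two new covers, $h<j$ and $i<r$. Both are non-split when their labels are nonzero:

- The extension for $h<j$ is a submodule of $\operatorname{Ind}Z_{hij}$ that maps onto $Q_j$. A splitting would contradict Lemma 1(a) for $Z_{hij}$.
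- The extension for $i<r$ is a quotient of $\operatorname{Ind}Z_{ijr}$. A splitting would contradict Lemma 5(a).

### Step 4: deleting zero vertices

Deleting vertices with zero labels does not change the submodules. It remains to check that it creates no new covers.

Along an old cover $e<e'$ joining the two types, $\nu_e-\nu_{e'}$ is dominant by Lemma 1(b). So $Q_{e'}\ne0$ implies $Q_e\neq0$. By Step 2, the only way a zero vertex can be covered by a nonzero one is therefore $i<r$ with $a=1$, or its analogue with $b=1$.

In that case $h,i,j,r$ form a diamond whose other three labels are nonzero, and $i$ covers only $h$. A saturated chain through $h<i<r$ can be rerouted through $h<j<r$. So any two comparable nonzero vertices are joined by a saturated chain of nonzero vertices, and no new covers arise. This proves (B). ∎
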